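\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\T}{\mathsf T}

\title[Optimal comparison of spectral gaps]{The Optimal Comparison of Lower and Upper Spectral Gaps of Nonnegative Symmetric Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
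We determine the best possible bound for the $m$-th upper spectral gap $\gamma_m$ of a nonnegative symmetric matrix in terms of its first $m$ lower spectral gaps $\delta_1,\dots,\delta_m$. The bound depends only on $\delta_{m-1}$ and $\delta_m$ and is defined by an elliptic integral. It improves the inequality $\gamma_m\le4\delta_m$ of Ding, Hu, Liu and Zhou whenever $\delta_{m-1}<\delta_m$, and the factor $4$ drops to $1$ as $\delta_{m-1}/\delta_m\to0$. We also prove a sharp family of inequalities for sums of gaps which implies both parts of their main theorem.

Under an additional multiplicity assumption, we find the optimal comparison constant between gaps of different indices.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and related works}
Let $N$ be a real symmetric $n\times n$ matrix with nonnegative entries, eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ and spectral radius $\rho=\lambda_1$. Its \emph{upper} and \emph{lower spectral gaps} are
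\[
 \gamma_j=\rho-\lambda_j,\qquad \delta_j=\rho+\lambda_{n-j+1}\qquad(1\le j\le n).
\]
For the normalized adjacency matrix of a graph, $\gamma_j$ vanishes when there are at least $j$ components, and $\delta_j$ vanishes when at least $j$ of them are bipartite. One therefore expects small lower gaps to force small upper gaps.

A quadratic estimate of this kind follows from the higher-order dual Cheeger inequalities of S.~Liu~\cite{Liu}. Li and Liu~\cite{LL} bounded $\delta_2$ from below in terms of $\gamma_2$, in order to quantify an observation of Breuillard, Green, Guralnick and Tao~\cite{BGGT} on Cayley graphs. Buhai, Hua, Steurer and V\'ari-Kakas~\cite{BH} compared the numbers of eigenvalues near the two ends of the spectrum. The strongest comparisons known to us are those of Ding, Hu, Liu and Zhou~\cite[Theorem~1.1]{DHLZ}:
\begin{equation}\label{eq:old}
 \gamma_m\le4\delta_m,\qquad
 \sum_{j=1}^m\gamma_j\le2\sum_{j=1}^m\delta_j\qquad(1\le m\le n).
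\end{equation}
They showed that neither constant can be lowered. In their extremal examples for the first inequality, however, $\delta_{m-1}/\delta_m\to1$. This leaves open how large $\gamma_m$ can be when the whole list $\delta_1,\dots,\delta_m$ is prescribed. We answer this question for every $m$ and every list.

\subsection{Comparison of lower and upper spectral gaps}
For $\alpha,\beta>0$ and $\gamma>\max\{\alpha,\beta\}$, put
\begin{equation}\label{eq:Theta}
 \Theta(\alpha,\beta;\gamma)=\int_0^\pi
 \Biggl[1+\biggl(\frac{\alpha\cos^2\tau}{\gamma-\alpha}
 +\frac{\beta\sin^2\tau}{\gamma-\beta}\biggr)^{-1}\Biggr]^{1/2}d\tau .
\end{equation}
Let $\Lambda(\alpha,\beta)$ be the unique $\gamma$ with $\Theta(\alpha,\beta;\gamma)=2\pi$, and set $\Lambda(0,\beta)=\Lambda(\beta,0)=\beta$ for $\beta\ge0$. The function $\Lambda$ is continuous and homogeneous of degree one (Lemma~\ref{lem:Lambda}).

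\begin{theorem}[Optimal comparison of individual gaps]\label{thm:main}
For every nonnegative symmetric matrix $N\in\R^{n\times n}$ and every $2\le m\le n$,
\begin{equation}\label{eq:main}
 \gamma_m\le\Lambda(\delta_{m-1},\delta_m).
\end{equation}
If $\rho>0$, the angles $\omega_j=\arccos(1-\gamma_j/\rho)$ and $\theta_j=\arccos(1-\delta_j/\rho)$ satisfy the stronger inequality
\begin{equation}\label{eq:angle}
 \omega_m^2\le\Lambda(\theta_{m-1}^2,\theta_m^2).
\end{equation}
Conversely, for any $m\ge2$ and $0\le t_1\le\dots\le t_m$, there is a sequence of nonnegative symmetric matrices along which
\begin{equation}\label{eq:optimal}
 (\delta_1,\dots,\delta_m,\gamma_m)\longrightarrow
 \bigl(t_1,\dots,t_m,\Lambda(t_{m-1},t_m)\bigr).
\end{equation}
\end{theorem}

Thus $\Lambda(\delta_{m-1},\delta_m)$ is the smallest continuous function of $\delta_1,\dots,\delta_m$ that always bounds $\gamma_m$. We have $\Lambda(\beta,\beta)=4\beta$, while for $0<\alpha<\beta$,
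\begin{align}
 \Lambda(\alpha,\beta)&\le2(\alpha+\beta)<4\beta,\label{eq:linear}\\
 \Lambda(\alpha,\beta)&\le\Bigl(1+\frac{3\pi^2}{\log^2(\beta/\alpha)}\Bigr)\beta.\label{eq:log}
\end{align}
In particular $\gamma_m\le(1+o(1))\delta_m$ as $\delta_{m-1}/\delta_m\to0$, uniformly in $m$ and $N$. The angular form \eqref{eq:angle} likewise improves the refined estimate of \cite[Section~3.2]{DHLZ}, which amounts to $\omega_m\le2\theta_m$.

Our second result concerns sums.

\begin{theorem}[Sums over consecutive indices]\label{thm:sums}
Let $N\in\R^{n\times n}$ be nonnegative and symmetric, let $1\le q\le m\le n$, and put $p=\min\{2q,m\}$. Then
\begin{equation}\label{eq:sums}
 \sum_{j=m-q+1}^m\gamma_j\le2\Delta,
 \qquad\text{where }\Delta=\sum_{j=m-p+1}^m\delta_j .
\end{equation}
If $\rho>0$ and $\Delta\le p\rho$, the right-hand side can be replaced by $2\Delta-\Delta^2/(p\rho)$.
\end{theorem}

The case $q=1$ implies the first inequality in \eqref{eq:old}, and the case $q=m$ is the second. The estimate for consecutive sums in \cite[Corollary~3.5]{DHLZ} is what remains of \eqref{eq:sums} after bounding $\Delta$ by $\frac pq\sum_{j=m-q+1}^m\delta_j$. The factor $2$ is optimal for all $q$ and all $m\ge2$ (Example~\ref{ex:sums}).

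\subsection{Gap bounds for multiple eigenvalues}
For different indices $2\le k\le\ell$, it is shown in \cite[Corollary~3.6]{DHLZ} that
\begin{equation}\label{eq:oldcross}
 \delta_\ell\ge\max\Bigl\{\frac14,\ \frac12\Bigl(1-\frac{k-1}{\ell}\Bigr)\Bigr\}\gamma_k .
\end{equation}
This bounds $\rho+\lambda$ for any eigenvalue $\lambda$ of multiplicity at least $\ell$. In that situation the ratio $\ell/(k-1)$ can be rounded up.

\begin{theorem}\label{thm:mult}
Let $2\le k\le\ell$ and $r=\lceil\ell/(k-1)\rceil$. If $\lambda$ is an eigenvalue of multiplicity at least $\ell$ of a nonnegative symmetric matrix, then
\begin{equation}\label{eq:mult}
 r\lambda^2\le\rho\bigl(\rho+(r-1)\lambda_k\bigr),
 \qquad
 \rho-|\lambda|\ge\frac12\Bigl(1-\frac1r\Bigr)\gamma_k .
\end{equation}
\end{theorem}

The last constant is optimal for all $k$ and $\ell$, already for the least eigenvalue (Example~\ref{ex:mult}). It exceeds the constant in \eqref{eq:oldcross} whenever $\ell>2(k-1)$ and $k-1$ does not divide $\ell$. For $\ell=2k-1$ it is $1/3$, whereas \eqref{eq:oldcross} gives $k/(4k-2)$. We have not been able to prove the same bound for $\delta_\ell$ without the multiplicity assumption.

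\subsection{The structure of the paper}
Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:comparison} we prove the inequalities of Theorems~\ref{thm:main} and~\ref{thm:sums}. The first proof keeps the Borsuk--Ulam scheme of \cite{DHLZ}, but replaces their fixed test map $w\mapsto w^2/|w|$ by a family of anisotropic maps that varies with the test vector. The second uses the Clifford conjugation of \cite[Theorem~4.1]{DHLZ}, with a fixed point argument in place of the eigenmap assumed there. Section~\ref{sec:mult} proves Theorem~\ref{thm:mult}. Section~\ref{sec:sharp} contains the extremal examples, which give \eqref{eq:optimal} and \eqref{eq:linear}.

\subsection{Disclosure of AI assistance}
The proofs and the text of this paper were produced by an AI system.

\section{Preliminary}\label{sec:prelim}

\subsection{Matrix}
We write $\circ$ for the entrywise product and $\preceq$ for the semidefinite order. Our proofs apply to any signing of $N$, so in Sections~\ref{sec:comparison} and~\ref{sec:mult} we fix a symmetric matrix $\sigma$ with entries $\pm1$ and put
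\[
 M=\sigma\circ N,\qquad \delta_j=\rho-\lambda_j(M),
\]
where $\lambda_j(M)$ is the $j$-th largest eigenvalue. The spectrum of $M$ lies in $[-\rho,\rho]$. The choice $\sigma\equiv-1$ gives the lower gaps of the introduction.

Besides the Perron--Frobenius theorem and Cauchy interlacing, we use Ky Fan's principle~\cite{Fan}: for symmetric $B$, the maximum of $\Tr(AB)$ over $0\preceq A\preceq I$ with $\Tr A=p$ is the sum of the $p$ largest eigenvalues of $B$.

For each $r\ge1$, there are real symmetric \emph{Clifford matrices} $C_1,\dots,C_r$ of size $D=2^r$ with
\begin{equation}\label{eq:clifford}
 C_aC_b+C_bC_a=\begin{cases}2I,&a=b,\\0,&a\ne b.\end{cases}
\end{equation}
One may take
$C_a=\diag(1,-1)^{\otimes(a-1)}\otimes
\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\otimes I_2^{\otimes(r-a)}$.

\subsection{The comparison function}

\begin{lemma}\label{lem:Lambda}
The function $\Lambda$ is well defined on $[0,\infty)^2$. It is continuous, symmetric, homogeneous of degree one and nondecreasing in each variable. It satisfies $\Lambda(\beta,\beta)=4\beta$ and \eqref{eq:log}.
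\end{lemma}

\begin{proof}
The function $\Theta$ is continuous, homogeneous of degree zero, strictly increasing in $\gamma$, and symmetric and nonincreasing in $\alpha,\beta$. It tends to $\pi$ as $\gamma\downarrow\max\{\alpha,\beta\}$ and to $\infty$ as $\gamma\to\infty$. Also $\Theta(\beta,\beta;\gamma)=\pi\sqrt{\gamma/\beta}$. This gives all assertions on $(0,\infty)^2$ except \eqref{eq:log}.

Let $0<\alpha<\beta$ and $\gamma=\Lambda(\alpha,\beta)$, and write the integrand of \eqref{eq:Theta} as $\sqrt{1+Y^2}$ with $Y>0$. The integrand has mean $2$, so by Jensen's inequality $Y$ has mean at most $\sqrt3$. Hence
\[
 \sqrt3\ge\frac2\pi\int_0^{\pi/2}\sqrt{\frac{\gamma-\beta}{\alpha+\beta\tau^2}}\,d\tau
 \ge\frac1\pi\sqrt{\frac{\gamma-\beta}{\beta}}\,\log\frac\beta\alpha ,
\]
which is \eqref{eq:log}. Together with $\max\{\alpha,\beta\}\le\Lambda\le4\max\{\alpha,\beta\}$, this gives continuity up to the boundary, and the other properties extend there.
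\end{proof}

\subsection{Topological theorems}

\begin{theorem}[Dold~\cite{Dold}]\label{thm:dold}
If a nontrivial finite group acts freely on spheres $S^a$ and $S^b$ with $a>b$, then no continuous map $S^a\to S^b$ is equivariant.
\end{theorem}

\begin{theorem}[Kakutani~\cite{Kakutani}]\label{thm:kakutani}
Let $\mathcal A$ be a nonempty compact convex subset of a Euclidean space. Suppose that $\mathcal R$ assigns a nonempty convex subset of $\mathcal A$ to each point of $\mathcal A$ and has closed graph. Then $A\in\mathcal R(A)$ for some $A\in\mathcal A$.
\end{theorem}

\section{Comparisons of lower and upper spectral gaps}\label{sec:comparison}

\subsection{A family of test maps}
We identify $\C$ with $\R^2$, put $e_\phi=(\cos\phi,\sin\phi)^\T$, and let $R_t$ be the rotation through the angle $t$. For a positive definite real $2\times2$ matrix $Q$ with eigenvalues $\alpha,\beta$, write $\Lambda(Q)=\Lambda(\alpha,\beta)$.

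\begin{lemma}\label{lem:planar}
For each such $Q$ there is a smooth $\pi$-periodic function $b_Q\colon\R\to\C$ such that the map
\[
 \Psi_Q(re^{i\phi})=r\exp\bigl(2i\phi+b_Q(\phi)\bigr)\qquad(r\ge0)
\]
is $1$-Lipschitz on $\C$ and satisfies $|\Psi_Q(w)|^2=w^\T Qw/\Lambda(Q)$. The function $b_Q$ depends continuously on $Q$ in the $C^1$ norm, and $b_{R_tQR_t^\T}(\phi+t)-b_Q(\phi)$ does not depend on $\phi$.
\end{lemma}

\begin{proof}
Put $\gamma=\Lambda(Q)$ and $P=Q/\gamma$, so that $0\prec P\prec I$. Define
\[
 g(\phi)=e_\phi^\T Pe_\phi,\qquad g_2(\phi)=e_\phi^\T P^2e_\phi,\qquad
 \vartheta(\phi)=\int_0^\phi\frac1g\sqrt{\frac{g-g_2}{1-g}} .
\]
We claim that $\vartheta(\phi+\pi)=\vartheta(\phi)+2\pi$. Since $\vartheta'$ is $\pi$-periodic, we may rotate the plane so that $Q=\diag(\beta,\alpha)$. Substitute $e_\tau=P^{1/2}e_\phi/\sqrt g$, for which $d\tau=\sqrt{\det P}\,d\phi/g$. Then
\[
 \Bigl(\frac{d\vartheta}{d\tau}\Bigr)^2
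 =\frac1{\det P}\,\frac{e_\tau^\T(I-P)e_\tau}{e_\tau^\T(P^{-1}-I)e_\tau}
 =\frac{\gamma(\gamma-\beta)\cos^2\tau+\gamma(\gamma-\alpha)\sin^2\tau}
        {\alpha(\gamma-\beta)\cos^2\tau+\beta(\gamma-\alpha)\sin^2\tau}.
\]
This is the square of the integrand in \eqref{eq:Theta}, so the claim follows from the definition of $\Lambda$.

Hence $b_Q=\frac12\log g+i(\vartheta-2\phi)$ is $\pi$-periodic. The formula for $|\Psi_Q|^2$ and the last sentence of the lemma are immediate from the construction. For the Lipschitz bound, consider the curve
\[
 \Gamma(\phi)=\bigl(\sqrt g\,e^{i\vartheta},\sqrt{1-g}\bigr)
\]
on the unit sphere of $\C\times\R$. Since $g'=2e_{\phi+\pi/2}^\T Pe_\phi$, we have $(g')^2=4(g_2-g^2)$, and so
\[
 |\Gamma'|^2=\frac{(g')^2}{4g(1-g)}+g(\vartheta')^2
 =\frac{g_2-g^2}{g(1-g)}+\frac{g-g_2}{g(1-g)}=1 .
\]
Therefore $\Gamma(\phi)\cdot\Gamma(\psi)\ge\cos(\phi-\psi)$ for $|\phi-\psi|\le\pi$. By the law of cosines, $re^{i\phi}\mapsto r\Gamma(\phi)$ is $1$-Lipschitz. Its first component is $\Psi_Q$.
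\end{proof}

\subsection{Extension along edges}
In this subsection all entries of $N$ are positive and $\rho=1$. Fix a positive vector $h$ with $Nh=h$. We realize the angles $\omega_j,\theta_j$ as frequencies, following von Below's correspondence~\cite{vB} between a graph and its equilateral metric graph.

Consider families $F=(F_{xy})$ of Lipschitz functions $[0,1]\to\C$, indexed by all ordered pairs $1\le x,y\le n$. Put
\[
 \ip FG=\sum_{x,y}N_{xy}h_xh_y\int_0^1\overline{F_{xy}}\,G_{xy},\qquad
 \E(F,G)=\ip{F'}{G'},
\]
and write $\norm F^2=\ip FF$ and $\E(F)=\E(F,F)$. Let $s$ be either $\sigma$ or the all-one matrix $\mathbf1$. We call $F$ an \emph{$s$-extension} of $f\in\C^n$ if
\[
 F_{xy}(0)=f_x/h_x,\qquad F_{xy}(1)=s_{xy}f_y/h_y\qquad\text{for all }x,y.
\]

\begin{lemma}\label{lem:edges}
Let $W\subseteq\C^n$ be spanned by orthonormal eigenvectors of $N$ for $\lambda_1,\dots,\lambda_{m-1}$.
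\begin{enumerate}
\item If $G$ is a $\mathbf1$-extension of a vector $f\perp W$, then $\E(G)\ge\omega_m^2\norm G^2$.
\item If $\theta_m<\pi$, there is an $m$-dimensional real space $H$ of real-valued $\sigma$-extensions on which $\E$ has the eigenvalues $\theta_1^2,\dots,\theta_m^2$ relative to $\ip\cdot\cdot$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le\omega<\pi$, each $f$ has a unique $s$-extension $F$ with $F''=-\omega^2F$. It is given by
\[
 F_{xy}(t)=\frac{F_{xy}(0)\sin(\omega(1-t))+F_{xy}(1)\sin(\omega t)}{\sin\omega},
\]
with the usual limits at $\omega=0$. If $K$ is any $s$-extension of a vector $u$, integration by parts and $Nh=h$ give
\begin{equation}\label{eq:parts}
 \E(F,K)-\omega^2\ip FK=\frac{2\omega}{\sin\omega}\,
 \bigl\langle(\cos\omega)f-(s\circ N)f,\ u\bigr\rangle .
\end{equation}

(1) We may assume $\omega_m>0$. Take $s=\mathbf1$ and $0<\omega<\omega_m$, and write $G=F+K$, where $F$ is the extension of $f$ above. The form $\E-\omega^2\ip\cdot\cdot$ is nonnegative at $F$ by \eqref{eq:parts}, because $\ip f{Nf}\le\cos\omega_m\norm f^2$. It is nonnegative at $K$ by Wirtinger's inequality, because each $K_{xy}$ vanishes at both endpoints. The cross term is zero by \eqref{eq:parts} with $u=0$. Now let $\omega\uparrow\omega_m$.

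(2) Let $u_1,\dots,u_m$ be real orthonormal vectors with $Mu_j=(\cos\theta_j)u_j$, and let $U_j$ be the $\sigma$-extension of $u_j$ with $U_j''=-\theta_j^2U_j$. The $U_j$ are linearly independent. By \eqref{eq:parts}, $\E(U_j,K)=\theta_j^2\ip{U_j}K$ for every $K$ in their real span $H$.
\end{proof}

\subsection{Comparison of individual spectral gaps}

\begin{proof}[Proof of \eqref{eq:angle}]
Both sides are continuous in $N$ and invariant under scaling, so we may assume that $N$ has positive entries and $\rho=1$. If $\theta_m=\pi$, the right-hand side is at least $\pi^2$ and there is nothing to prove. Otherwise take $W$ and $H$ from Lemma~\ref{lem:edges}. Fix $\varepsilon>0$ and put
\[
 \Lambda_\varepsilon=\Lambda(\theta_{m-1}^2+\varepsilon,\theta_m^2+\varepsilon),\qquad
 \mathbb S=\{Z=X+iY: X,Y\in H,\ \norm Z=1\}\cong S^{2m-1}.
\]

\emph{Step 1: test functions.} To each $Z\in\mathbb S$ we attach a Lipschitz map $\Phi_Z\colon\C\to\C$ such that the composition $\Phi_Z(Z)$ satisfies
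\begin{equation}\label{eq:rayleigh}
 \Phi_Z(Z)\ne0,\qquad \E(\Phi_Z(Z))\le\Lambda_\varepsilon\norm{\Phi_Z(Z)}^2 .
\end{equation}
Call $Z$ \emph{degenerate} if $X$ and $Y$ are linearly dependent. Then $Z=e^{i\phi_0}X_0$ with $X_0\in H$, and we put $\Phi_Z(re^{i\phi})=re^{2i\phi}$. Here $\Phi_Z(Z)=e^{2i\phi_0}|X_0|$, so \eqref{eq:rayleigh} follows from $\theta_m^2\le\Lambda_\varepsilon$.

For nondegenerate $Z$, let $G$ and $E$ be the Gram matrices of $(X,Y)$ for $\ip\cdot\cdot$ and $\E$, and put
\[
 Q=G^{-1/2}EG^{-1/2}+\varepsilon I .
\]
The eigenvalues of $Q-\varepsilon I$ are those of $\E$ on the plane spanned by $X$ and $Y$. By interlacing, the eigenvalues $\alpha\le\beta$ of $Q$ satisfy
\begin{equation}\label{eq:compact}
 \varepsilon\le\alpha\le\theta_{m-1}^2+\varepsilon,\qquad
 \beta\le\theta_m^2+\varepsilon .
\end{equation}
So $\Lambda(Q)\le\Lambda_\varepsilon$. Lemma~\ref{lem:planar} gives
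\[
 \E(\Psi_Q(Z))\le\E(Z),\qquad
 \norm{\Psi_Q(Z)}^2=\frac{\Tr(QG)}{\Lambda(Q)}=\frac{\E(Z)+\varepsilon}{\Lambda(Q)}.
\]
Hence every nonzero constant multiple of $\Psi_Q$ satisfies \eqref{eq:rayleigh}. We choose the multiple
\[
 \Phi_Z(re^{i\phi})=r\exp\bigl(2i\phi+b_Q(\phi)-\mu_Z\bigr),\qquad
 \mu_Z=\bigl\langle Z,\,b_Q(\arg Z)Z\bigr\rangle .
\]
Thus $\mu_Z$ is the mean of $b_Q(\arg Z)$ with weight $|Z|^2$.

\emph{Step 2: equivariance and continuity.} Each $Z\in\mathbb S$ is a $\sigma$-extension of a vector $z\in\C^n$ that depends linearly on $Z$. Since $\Phi_Z(tw)=|t|\Phi_Z(w)$ for real $t$, the family $\Phi_Z(Z)$ is a $\mathbf1$-extension of
\[
 f_Z=\bigl(\Phi_Z(z_x)\bigr)_{x=1}^n .
\]
Replacing a nondegenerate $Z$ by $e^{it}Z$ replaces $Q$ by $R_tQR_t^\T$. This translates $b_Q$ by $t$ up to an additive constant, which cancels in $b_Q-\mu_Z$. Therefore
\begin{equation}\label{eq:equiv}
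 f_{e^{it}Z}=e^{2it}f_Z,
\end{equation}
and this also holds for degenerate $Z$.

The map $Z\mapsto f_Z$ is continuous on the open set of nondegenerate points, and so is its restriction to the degenerate ones. It remains to consider nondegenerate points $Z$ tending to a degenerate point $Z^0=e^{i\phi_0}X_0$, with vertex vector $z^0$. By \eqref{eq:compact}, the matrices $Q$ stay in a compact set of positive definite matrices. As $b_Q$ is $\pi$-periodic, there is a constant $C$, independent of $Z$, with
\[
 |b_Q|\le C,\qquad |b_Q(\phi)-b_Q(\phi_0)|\le C|\sin(\phi-\phi_0)|.
\]
By Cauchy--Schwarz, $|\mu_Z-b_Q(\phi_0)|\le C\norm{\operatorname{Im}(e^{-i\phi_0}Z)}\to0$. If $z^0_x=0$, then $|\Phi_Z(z_x)|\le e^{2C}|z_x|\to0$. If $z_x^0\ne0$, then $\sin(\arg z_x-\phi_0)\to0$, and so $b_Q(\arg z_x)-\mu_Z\to0$. In both cases $\Phi_Z(z_x)\to\Phi_{Z^0}(z_x^0)$. Thus $Z\mapsto f_Z$ is continuous on $\mathbb S$.

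\emph{Step 3: conclusion.} Suppose that the orthogonal projection of $f_Z$ onto $W$ never vanishes. Normalizing it gives a continuous map from $\mathbb S$ to the unit sphere $S^{2m-3}$ of $W$. Let a cube root of unity $\zeta$ act by $\zeta$ on the first sphere and by $\zeta^2$ on the second. Both actions are free, and the map is equivariant by \eqref{eq:equiv}. This contradicts Theorem~\ref{thm:dold}.

So $f_Z\perp W$ for some $Z$. Lemma~\ref{lem:edges}(1) and \eqref{eq:rayleigh} give $\omega_m^2\le\Lambda_\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
We may assume $\gamma_m>\delta_m$. Then $\rho>0$ and $\omega_m>\theta_m$, and $\theta_m>0$ by \eqref{eq:angle}. Put $\kappa=\delta_m/\theta_m^2$. Since $(1-\cos t)/t^2$ decreases on $(0,\pi]$, we have $\gamma_m\le\kappa\omega_m^2$ and $\kappa\theta_{m-1}^2\le\delta_{m-1}$. By \eqref{eq:angle} and Lemma~\ref{lem:Lambda},
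\[
 \gamma_m\le\Lambda(\kappa\theta_{m-1}^2,\kappa\theta_m^2)\le\Lambda(\delta_{m-1},\delta_m).\qedhere
\]
\end{proof}

\subsection{Matrix lemma}
Fix $q,m,p$ as in Theorem~\ref{thm:sums}. For an $m$-dimensional subspace $H\subseteq\R^n$ with orthogonal projection $\Pi_H$, let
\[
 \mathcal A=\{A=A^\T:\ 0\preceq A\preceq\Pi_H,\ \Tr A=p\}.
\]

\begin{lemma}\label{lem:matrix}
For every real positive semidefinite $n\times n$ matrix $c$ with unit diagonal,
\[
 \sum_{j=m-q+1}^m\gamma_j\le\max_{A\in\mathcal A}\Tr\bigl(A(\rho I-N\circ c)\bigr).
\]
\end{lemma}

\begin{proof}
Write $c_{xy}=\xi_x\cdot\xi_y$ with unit vectors $\xi_x\in\R^n$. Take Clifford matrices $C_1,\dots,C_n$ of size $D$ and put $U_x=\sum_a\xi_x(a)C_a$. By \eqref{eq:clifford}, the $U_x$ are symmetric and orthogonal, and $U_xU_y+U_yU_x=2c_{xy}I$. Define symmetric operators on $\R^n\otimes\R^D$ by their blocks
\[
 \mathcal N^+_{xy}=N_{xy}U_xU_y,\qquad \mathcal N^-_{xy}=N_{xy}U_yU_x .
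\]
Their sum is $2(N\circ c)\otimes I$. Both are at most $\rho I$, because
$\ip F{\mathcal N^\pm F}\le\sum_{x,y}N_{xy}|F_x||F_y|\le\rho\norm F^2$.

Let $G$ be the compression of $\rho I-\mathcal N^+$ to $H\otimes\R^D$, and let $G_0$ be the compression of $\rho I-N\circ c$ to $H$. Write $\mathbb E$ for $D^{-1}$ times the partial trace over $\R^D$. The preceding facts and $\Tr(U_xU_y)=Dc_{xy}$ give
\begin{equation}\label{eq:G}
 0\preceq G\preceq2G_0\otimes I,\qquad \mathbb EG=G_0 .
\end{equation}
The operator $\mathcal N^+$ is orthogonally conjugate to $N\otimes I$. By interlacing, the $i$-th smallest eigenvalue of $G$ is therefore at least $\gamma_{\lceil i/D\rceil}$. So the $qD$ largest eigenvalues of $G$ have sum at least $D\sum_{j=m-q+1}^m\gamma_j$.

For $\varepsilon>0$, put
\[
 K=2(G_0+\varepsilon I)\otimes I,\qquad B=K^{-1/2}(G+\varepsilon I)K^{-1/2}.
\]
By \eqref{eq:G}, $0\preceq B\preceq I$ and $\mathbb EB=\frac12I$. The operator $B^{1/2}KB^{1/2}$ has the same eigenvalues as $K^{1/2}BK^{1/2}=G+\varepsilon I$. Let $\Pi$ be the orthogonal projection onto the span of $qD$ top eigenvectors of $B^{1/2}KB^{1/2}$, and put $A=2\,\mathbb E(B^{1/2}\Pi B^{1/2})$. Then
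\[
 \sum_{j=m-q+1}^m\gamma_j\le\frac1D\Tr\bigl(\Pi B^{1/2}KB^{1/2}\bigr)
 =\Tr\bigl(A(G_0+\varepsilon I)\bigr).
\]
On $H$ we have $0\preceq A\preceq2\,\mathbb EB=I$ and $\Tr A=\frac2D\Tr(\Pi B)\le2q$. Hence $\Tr A\le p$, and $A$ is dominated by a member of $\mathcal A$. Since $G_0\succeq0$, the lemma follows as $\varepsilon\to0$.
\end{proof}

\subsection{Sums over consecutive eigenvalues}
We now choose $c$ to be the correlation matrix of its own maximizer. The Cauchy--Schwarz step that ends the proof is the one in \cite[Lemma~3.2]{DHLZ}, which builds on \cite[Section~4]{BH}.

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Assume $\rho>0$, and let $H$ be spanned by orthonormal eigenvectors for the $m$ largest eigenvalues of $M$. For $\varepsilon>0$ and $A\in\mathcal A$, define
\[
 c^\varepsilon(A)_{xy}=\frac{(A+\varepsilon I)_{xy}}{\sqrt{(A_{xx}+\varepsilon)(A_{yy}+\varepsilon)}} .
\]
This matrix is positive definite, has unit diagonal and is continuous in $A$. Let $\mathcal R(A)$ be the set of maximizers in Lemma~\ref{lem:matrix} for $c=c^\varepsilon(A)$. These sets are nonempty and convex, and $\mathcal R$ has closed graph. Theorem~\ref{thm:kakutani} gives $A_\varepsilon\in\mathcal R(A_\varepsilon)$, so that
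\[
 \sum_{j=m-q+1}^m\gamma_j\le p\rho-\sum_{x,y}N_{xy}(A_\varepsilon)_{xy}\,c^\varepsilon(A_\varepsilon)_{xy}.
\]
Let $\varepsilon\to0$ along a sequence for which $A_\varepsilon\to A\in\mathcal A$, and put $r_x=\sqrt{A_{xx}}$. Terms with $r_xr_y=0$ tend to zero, since there $A_{xy}=0$ and the entries of $c^\varepsilon$ are bounded by $1$. Thus
\[
 \sum_{j=m-q+1}^m\gamma_j\le p\rho-\Sigma,\qquad
 \Sigma=\sum_{r_xr_y>0}N_{xy}\frac{A_{xy}^2}{r_xr_y}.
\]
By Cauchy--Schwarz, $(\Tr AM)^2\le(r^\T Nr)\Sigma\le p\rho\,\Sigma$. Put $\Delta_A=\Tr(A(\rho I-M))$. Then $0\le\Delta_A\le\Delta$ by Ky Fan's principle on $H$, and
\[
 \sum_{j=m-q+1}^m\gamma_j\le p\rho-\frac{(p\rho-\Delta_A)^2}{p\rho}
 =2\Delta_A-\frac{\Delta_A^2}{p\rho}.
\]
Both assertions follow, as $t\mapsto2t-t^2/(p\rho)$ increases on $[0,p\rho]$.
\end{proof}

\section{Spectral gap comparisons for multiple eigenvalues}\label{sec:mult}

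\subsection{Scalar compressions}
We need to make several quadratic forms scalar at once. Minimizing their traceless parts and summing second variations is the method of B.~Liu~\cite{BLiu} and, as reported there, of Zhang~\cite{Zhang}. Liu treats compressions of rank two of Hermitian matrices by means of the Pauli matrices. Over the reals, Clifford matrices handle every rank.

\begin{lemma}\label{lem:compress}
Let $S_1,\dots,S_s$ be real symmetric $\ell\times\ell$ matrices, where $\ell>(r-1)s$. Then there is a nonzero $V\in\R^{\ell\times r}$ such that every $V^\T S_iV$ is a scalar matrix.
\end{lemma}

\begin{proof}
We use Frobenius norms and write $B_0$ for the traceless part of an $r\times r$ matrix $B$. Let $V$, with columns $v_1,\dots,v_r$, minimize
\[
 J(V)=\sum_{i=1}^s\norm{(V^\T S_iV)_0}^2
\]
subject to $\norm V=1$, and let $\mu$ be the minimum. By homogeneity, $J(V')\ge\mu\norm{V'}^4$ for all $V'$.

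Take Clifford matrices $C_1,\dots,C_r$ of size $D$. We seek $F\in\R^{\ell\times D}$ such that, for each $i$, the row vector $\varphi_i=v_a^\T S_iFC_a$ does not depend on $a$. These are $s(r-1)D<\ell D$ linear conditions, so there is a solution $F\ne0$. Let $e_1,\dots,e_D$ be the standard basis of $\R^D$, and let $Y_j\in\R^{\ell\times r}$ have the columns $FC_1e_j,\dots,FC_re_j$. Then
\[
 (V^\T S_iY_j)_{ab}=\varphi_iC_aC_be_j,\qquad
 \sum_{j=1}^D(Y_j^\T S_iY_j)_{ab}=\Tr(F^\T S_iF\,C_bC_a).
\]
By \eqref{eq:clifford}, the matrix $V^\T S_iY_j+Y_j^\T S_iV$ is scalar. So is $\sum_jY_j^\T S_iY_j$, because $C_bC_a$ is antisymmetric for $a\ne b$. The first fact gives
\[
 J(V\pm tY_j)=\sum_i\norm{(V^\T S_iV)_0+t^2(Y_j^\T S_iY_j)_0}^2 .
\]
By the second, the average of this expression over $j$ and both signs is $\mu+O(t^4)$. The same average of $\norm{V\pm tY_j}^2$ is $1+t^2r\norm F^2/D$. By convexity,
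\[
 \mu+O(t^4)\ge\mu\bigl(1+t^2r\norm F^2/D\bigr)^2 .
\]
Comparing the terms of order $t^2$ yields $\mu=0$.
\end{proof}

\subsection{The gap bound}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
We prove \eqref{eq:mult} for an eigenvalue $\lambda$ of multiplicity at least $\ell$ of any signing $M$, which includes $M=N$. Assume $\rho>0$. Combining the Perron vectors of the irreducible blocks of $N$ gives a positive vector $h$ with $Nh\le\rho h$ entrywise.

Let $u_1,\dots,u_\ell$ be real orthonormal $\lambda$-eigenvectors of $M$, and put $u(x)=(u_1(x),\dots,u_\ell(x))^\T$. Let $w_1,\dots,w_{k-1}$ be real orthonormal eigenvectors of $N$ for $\lambda_1,\dots,\lambda_{k-1}$. Since $\ell>(r-1)(k-1)$, Lemma~\ref{lem:compress} applies to
\[
 S_i=\sum_x\frac{w_i(x)}{h_x}\,u(x)u(x)^\T\qquad(1\le i\le k-1).
\]
With the resulting $V$, put
\[
 v(x)=V^\T u(x),\qquad t_x=\frac{|v(x)|^2}{h_x},\qquad
 T_x=\frac{v(x)v(x)^\T}{h_x}-\frac{t_x}rI .
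\]
Then $t\ne0$, and $\sum_xw_i(x)T_x=(V^\T S_iV)_0=0$ for each $i$. Applying the variational principle to each entry of $T$, we get
\begin{equation}\label{eq:T}
 \sum_{x,y}N_{xy}\Tr(T_xT_y)\le\lambda_k\sum_x\Tr(T_x^2)
 =\lambda_k\Bigl(1-\frac1r\Bigr)\norm t^2 .
\end{equation}
The eigenvalue equation gives $\lambda|v(x)|^2=\sum_yM_{xy}\,v(x)\cdot v(y)$. By Cauchy--Schwarz and $Nh\le\rho h$,
\[
 \lambda^2t_x^2\le\rho\sum_yN_{xy}\frac{(v(x)\cdot v(y))^2}{h_xh_y}
 =\rho\sum_yN_{xy}\Bigl(\Tr(T_xT_y)+\frac{t_xt_y}r\Bigr).
\]
Summing over $x$ and using \eqref{eq:T} and $t^\T Nt\le\rho\norm t^2$ proves the first inequality in \eqref{eq:mult}. It can be written as $\rho^2-\lambda^2\ge(1-\frac1r)\rho\gamma_k$. The second follows because $\rho^2-\lambda^2\le2\rho(\rho-|\lambda|)$.
\end{proof}

\section{Sharpness of the comparisons}\label{sec:sharp}

We return to $\delta_j=\rho+\lambda_{n-j+1}$. The extremal matrices for Theorem~\ref{thm:main} come from weighted odd cycles. They discretize an operator which is, after a Liouville transformation, the classical one-gap Lam\'e operator \cite[Chapter~XXIII]{WW}. We verify the facts we need about it directly.

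We use the oscillation theorem \cite[Theorem~3.1.2]{Eastham} for an equation $-(Pf')'=\nu Rf$ with smooth positive $\pi$-periodic coefficients. Number its periodic eigenvalues and its antiperiodic eigenvalues in increasing order from $1$, with multiplicity. A real eigenfunction then has exactly $2\lfloor j/2\rfloor$ zeros in $[0,\pi)$ if it belongs to the $j$-th periodic eigenvalue, and exactly $2\lceil j/2\rceil-1$ if it belongs to the $j$-th antiperiodic one.

\begin{proposition}\label{prop:lame}
Let $0<\alpha\le\beta$ and $a(t)=\beta\cos^2t+\alpha\sin^2t$. On $[0,\pi]$, the operator
\[
 Lf=-a^{3/2}\bigl(a^{-1/2}f'\bigr)'=-af''+\tfrac12a'f'
\]
has first two antiperiodic eigenvalues $\alpha,\beta$ and first two periodic eigenvalues $0,\Lambda(\alpha,\beta)$.
\end{proposition}

\begin{proof}
We have $L1=0$, $L\sin=\alpha\sin$ and $L\cos=\beta\cos$. Counting zeros identifies three of the four eigenvalues. For the last one, put $\gamma=\Lambda(\alpha,\beta)$ and
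\[
 y=\gamma a-\alpha\beta=\beta(\gamma-\alpha)\cos^2t+\alpha(\gamma-\beta)\sin^2t>0,
 \qquad c=\sqrt{\gamma(\gamma-\alpha)(\gamma-\beta)} .
\]
Let $\psi=\sqrt y\,e^{i\chi}$, where $\chi'=c\sqrt a/y$. The imaginary part of $e^{-i\chi}(L\psi-\gamma\psi)$ vanishes because $a^{-1/2}y\chi'$ is constant. Its real part, multiplied by $y^{3/2}$, equals
\[
 -\tfrac12\gamma aya''+\tfrac14\gamma(\gamma a+y)(a')^2+c^2a^2-\gamma y^2 .
\]
This vanishes on substituting $(a')^2=4(a-\alpha)(\beta-a)$ and $a''=2(\alpha+\beta-2a)$. So $L\psi=\gamma\psi$.

Now substitute
\[
 (\cos\tau,\sin\tau)=y^{-1/2}\bigl(\sqrt{\beta(\gamma-\alpha)}\cos t,\ \sqrt{\alpha(\gamma-\beta)}\sin t\bigr).
\]
Then $d\tau=\sqrt{\alpha\beta(\gamma-\alpha)(\gamma-\beta)}\,dt/y$, and
\[
 \Bigl(\frac{d\chi}{d\tau}\Bigr)^2=\frac{\gamma a}{\alpha\beta}=1+\frac y{\alpha\beta},
 \qquad
 \frac{\alpha\beta}y=\frac{\alpha\cos^2\tau}{\gamma-\alpha}+\frac{\beta\sin^2\tau}{\gamma-\beta}.
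\]
Hence $\chi$ increases by $\Theta(\alpha,\beta;\gamma)=2\pi$ over a period. So $\operatorname{Re}\psi$ is a periodic eigenfunction with exactly two zeros in $[0,\pi)$. As $\operatorname{Im}\psi$ is an independent one, $\gamma$ is both the second and the third periodic eigenvalue.
\end{proof}

\begin{proof}[Proof of \eqref{eq:optimal} and \eqref{eq:linear}]
By continuity of $\Lambda$ and a diagonal argument, we may assume $t_{m-1}>0$. Take $\alpha=t_{m-1}$ and $\beta=t_m$ in Proposition~\ref{prop:lame}. In the variable $s=\int_0^ta^{-1/2}$, which runs over an interval $[0,T]$, the Rayleigh quotient of $L$ is
\[
 \mathcal Q(F)=\frac{\int_0^Tw\,(F')^2\,ds}{\int_0^Tw\,F^2\,ds},\qquad w=\frac1a .
\]
For odd $n$, put $\eta=T/n$ and give the edge $\{j,j+1\}$ of the $n$-cycle the weight $w_j=w(j\eta)$. Let $N_n$ be $2\eta^{-2}$ times the symmetrically normalized adjacency matrix of this weighted cycle, so that $\rho=2\eta^{-2}$. The upper gaps of $N_n$ are the min-max values of
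\[
 \mathcal Q_n(f)=\frac{\sum_{j=0}^{n-1}w_j\,\eta^{-2}(f_{j+1}-f_j)^2}
                      {\sum_{j=0}^{n-1}w_j\,(f_j^2+f_{j+1}^2)/2}
\]
over sequences with $f_n=f_0$. Since $n$ is odd, the substitution $f_j\mapsto(-1)^jf_j$ shows that the lower gaps are the min-max values over sequences with $f_n=-f_0$.

The piecewise linear interpolant $F$ of $f$ satisfies
\[
 \frac\eta2\,(f_j^2+f_{j+1}^2)=\int_{j\eta}^{(j+1)\eta}\Bigl(F^2+\frac{\eta^2}6(F')^2\Bigr)ds .
\]
Hence, uniformly in $f$,
\[
 \mathcal Q_n(f)=(1+O(\eta))\,\frac{\mathcal Q(F)}{1+\eta^2\mathcal Q(F)/6}.
\]
The min-max values of $\mathcal Q$ over these interpolants are at least the corresponding eigenvalues of $L$. They converge to those eigenvalues, because the interpolants of each eigenfunction converge to it in $H^1$. Therefore, for $N_n$,
\[
 (\delta_1,\delta_2,\gamma_2)\longrightarrow(\alpha,\beta,\Lambda(\alpha,\beta)).
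\]
Applying \eqref{eq:sums} to $N_n$ with $m=2$ and $q=1$ now proves \eqref{eq:linear}.

Finally, for large $n$, take the direct sum of $N_n$ with the nonnegative blocks
\[
 \begin{pmatrix}t_j/2&\rho-t_j/2\\ \rho-t_j/2&t_j/2\end{pmatrix}\qquad(1\le j\le m-2).
\]
The $j$-th block contributes the upper gaps $0,\,2\rho-t_j$ and the lower gaps $t_j,\,2\rho$. Since $\rho\to\infty$, the direct sums satisfy \eqref{eq:optimal}.
\end{proof}

\begin{example}[Sharpness for sums]\label{ex:sums}
Fix $m\ge2$. As in \cite[Example~5.2]{DHLZ}, take the normalized adjacency matrix of the disjoint union of an odd $\ell$-cycle and $m-2$ edges. Among the first $m$ gaps of each kind, the only nonzero ones are
\[
 \gamma_m=1-\cos\frac{2\pi}\ell,\qquad \delta_{m-1}=\delta_m=1-\cos\frac\pi\ell .
\]
Since $p\ge2$, the ratio of the two sides of \eqref{eq:sums} tends to $1$ as $\ell\to\infty$, for every $q$.
\end{example}

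\begin{example}[Sharpness for multiple eigenvalues]\label{ex:mult}
Let $k,\ell,r$ be as in Theorem~\ref{thm:mult}, and let $d\ge2$ be an integer. By the Funk--Hecke and Rodrigues formulas~\cite{Muller}, the kernel $K(\xi,\xi')=(1-\xi\cdot\xi')^d$ on $S^{r-1}$ acts on spherical harmonics of degree $j$ by
\[
 \kappa_j=(-1)^j\kappa_0\prod_{i=0}^{j-1}\frac{d-i}{d+r-1+i}.
\]
Carath\'eodory's theorem provides finitely many nodes $\xi_x$ and weights $w_x>0$ that integrate all polynomials of degree at most $2d$ over the sphere exactly. Orthonormal harmonics of degree at most $d$ remain orthonormal for this discrete measure. So the nonnegative matrix $\bigl(\sqrt{w_xw_y}\,K(\xi_x,\xi_y)\bigr)$ has the same nonzero eigenvalues as $K$, with the same multiplicities.

The direct sum of $k-1$ copies has $\rho=\kappa_0$ and $\lambda_k=\kappa_2$. Its least eigenvalue $\lambda=\kappa_1$ has multiplicity $r(k-1)\ge\ell$, and
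\[
 \frac{\rho+\lambda}{\gamma_k}=\frac{(r-1)(d+r)}{r(2d+r-1)}
 \longrightarrow\frac12\Bigl(1-\frac1r\Bigr)\qquad(d\to\infty).
\]
\end{example}

\end{document}
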